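\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,array,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}[1]{\mathbb{F}_{#1}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\Gcd}[2]{\mathsf{gcd}({#1},{#2})}
\newcommand{\NB}{\mathcal{N}}
\newcommand{\Cu}{\mathcal{C}}

\begin{document}

\title{Switchings, hexanomials and APN permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
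We show that two of the main constructions of APN functions do not lead to APN permutations in even dimension $n=2m$. The first is switching from a Gold monomial. We prove that if $\Gcd{k}{n}=1$ and $G$ is an arbitrary function whose values lie in a subspace of dimension at most $(n-4)/8$, then $X^{2^k+1}+G(X)$ is not CCZ-equivalent to a permutation of $\f{2^n}$. G\"olo\u{g}lu and Langevin (2020) proved this for $G=0$. As a special case we settle the family $X^3+A^{-1}\tr^n_1(A^3X^9)$ in all even dimensions, as conjectured by Bellini (2026). The second construction is Carlet's bivariate family, which contains the hexanomials of Budaghyan and Carlet (2008). We prove that none of its members with $n\ge4$ is CCZ-equivalent to a permutation. When $4\mid n$, we prove the same for the families of Bracken, Byrne, Markin and McGuire that contain the Kim function. Our main tool is a power sum argument which determines the subspaces of cubes in $\f{2^n}$ of dimension greater than $(n+1)/3$.
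\end{abstract}

\maketitle

\section{Introduction}

Let $\F=\f{2^n}$. A function $f:\F\to\F$ is {\em almost perfect nonlinear (APN)} if the equation $f(X)+f(X+A)=B$ has at most two solutions whenever $A\ne0$. Two functions are {\em CCZ-equivalent} \cite{CCZ} if an affine permutation of $\F\times\F$ carries the graph of one to the graph of the other. This relation preserves the APN property. Up to equivalence, only one APN permutation is known in even dimension. Browning, Dillon, McQuistan and Wolfe \cite{BDMW} found it for $n=6$, in the CCZ-class of a quadratic function called the {\em Kim function}. The ``big APN problem'' asks whether there is one for some even $n>6$.

The natural places to look are the CCZ-classes of the infinite APN families, and of the functions obtained from them by {\em switching} \cite{EP}, that is, by adding a Boolean function multiplied by a constant. G\"olo\u{g}lu \cite{Gol} pursued this with a family of trinomials, obtained by adding a subfield-valued function to a Gold monomial $X^{2^k+1}$, and with the hexanomials of Budaghyan and Carlet \cite{BC}. (The trinomials later turned out to be equivalent to Gold monomials \cite{BHLS}.) He pointed out that no general obstruction was known, and posed the problem of proving that the Gold monomials, or any of the other families, are not equivalent to permutations.

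G\"olo\u{g}lu and Langevin \cite{GL} solved this problem for the Gold monomials in every even dimension, and for the Kasami monomials when $4\mid n$. Also for $4\mid n$, G\"olo\u{g}lu and Pavl\r{u} \cite{GP} solved it for the switchings
\begin{equation}\label{eq_bcl}
X^3+A^{-1}\tr^n_1(A^3X^9),\qquad A\in\F^*,
\end{equation}
of Budaghyan, Carlet and Leander \cite{BCL1,BCL2}, and Budaghyan, Ivkovic and Kaleyski \cite{BIK} solved it for all quadratic three-to-one APN functions. The Kim function, however, has $n\equiv2\pmod 4$. In these dimensions the only results we know of for non-monomial families are computational \cite{GP,Bel}. Most recently, Bellini \cite{Bel} verified that \eqref{eq_bcl} is not equivalent to a permutation for even $n\le24$, and conjectured that this holds for all even $n$.

In this paper we prove that a whole neighbourhood of the Gold family, of radius linear in $n$, contains no function equivalent to a permutation.

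\begin{theorem}\label{thm_main}
Let $n$ be even and $\Gcd{k}{n}=1$. Let $G:\F\to\F$ be any function whose values lie in an $\f2$-subspace of dimension $s$. If $n\ge8s+4$, then
\[
f(X)=X^{2^k+1}+G(X)
\]
is not CCZ-equivalent to a permutation. If $4\mid n$, it suffices that $n>6s+2$, and $X^{2^k+1}$ may be replaced by any plateaued APN monomial.
\end{theorem}

There is no assumption on the degree of $G$, and $f$ need not be APN. Thus no sequence of at most $(n-4)/8$ switchings of a Gold monomial, followed by a CCZ-transformation, can solve the big APN problem. The case $s=1$ gives the conjectured statement for \eqref{eq_bcl}.

The earlier proofs for $4\mid n$ show that the non-bent components contain no subspace of dimension $n/2$. This is false for the Gold monomials when $n\equiv2\pmod 4$, and in any case it leaves no room for a perturbation. The non-bent components of a Gold monomial are indexed by the cubes, so what we need is a description of the subspaces of cubes well below dimension $n/2$. We show that every such subspace of dimension greater than $(n+1)/3$ lies in a multiple of the subfield $\f{2^{n/2}}$. In dimension exactly $n/2$, this is a statement of the type proved by Blokhuis \cite{Blo} and Sziklai \cite{Szi} for cliques of Paley graphs and their generalizations. Our method is to compare {\bf power sums} over the subspace with {\bf Moore determinants}.

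Our second contribution concerns the hexanomials, and more generally Carlet's bivariate family \cite{CarBV}. We prove that these functions are not equivalent to permutations for any even $n\ge4$, by showing that such an equivalence would produce a commutative semifield excluded by a theorem of Cohen and Ganley \cite{CG}. Finally, for $4\mid n$ we treat the families of Bracken, Byrne, Markin and McGuire \cite{B3,B4} which contain the Kim function.

Table~\ref{tab} shows the resulting state of G\"olo\u{g}lu's problem for the twelve multinomial families listed in \cite{Gol}. Only four of them remain open, and only for $n\equiv6\pmod{12}$. We do not settle the big APN problem itself.

Section~\ref{sec_pre} contains the basic lemmas. We prove Theorem~\ref{thm_main} in Section~\ref{sec_gold}, treat the hexanomials in Section~\ref{sec_hex}, and treat the families containing the Kim function in Section~\ref{sec_kim}.

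\begin{table}[!h]
\begin{center}
{\footnotesize
\begin{tabular}{|l|l|c|c|}
\hline
\textbf{\# in \cite{Gol}} & \textbf{Type} & $n\equiv0\pmod4$ & $n\equiv2\pmod4$\\
\hline
B.9 & switching of $X^3$ & \cite{GP} & Corollary~\ref{cor_bcl}\\
\hline
B.8, B.11 & hexanomial, bivariate & Theorem~\ref{thm_hex} & Theorem~\ref{thm_hex}\\
\hline
B.3, B.7 & bivariate & no members & Theorem~\ref{thm_hex}\\
\hline
B.2, B.10, B.12 & three-to-one & \cite{BIK} & no members\\
\hline
B.1 & binomial, $3\mid n$ & \cite{BIK} & open\\
\hline
B.4, B.5, B.6 & tri-, quadrinomial, $3\mid n$ & Theorem~\ref{thm_kim} & open\\
\hline
\end{tabular}
}
\end{center}
\caption{Proofs of inequivalence to permutations for even $n>6$}\label{tab}
\end{table}

\section{Preliminaries}\label{sec_pre}

\begin{notation}
We fix the following symbols.
\[
\begin{array}{ll}
n=2m,\quad q=2^m,\quad \sigma=2^k & \\
\K=\f q,\quad \F=\f{q^2} & \omega\in\f4\setminus\f2\\
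\tr^e_d:\f{2^e}\to\f{2^d} & \text{the trace map},\quad \Tr=\tr^n_m\\
\chi(X)=(-1)^{\tr^n_1(X)} & \\
\Cu=\{X^3\ :\ X\in\F^*\} & \text{the nonzero cubes}\\
X\mapsto X^{1/\sigma} & \text{the inverse of the automorphism } X\mapsto X^\sigma\\
\wt(e) & \text{the binary weight of the least positive}\\
 & \text{residue of $e$ modulo } 2^n-1
\end{array}
\]
Subspaces, dimensions and linear maps are over $\f2$ unless another field is named. We write $U^\perp$ for the orthogonal complement of $U$ with respect to $\tr^n_1(XY)$.
\end{notation}

\subsection{Definitions and basics}

The {\em components} of $f:\F\to\F$ are the Boolean functions $\tr^n_1(Af(X))$ with $A\in\F^*$, and its {\em Walsh transform} is
\[
\widehat f(A,B)=\sum_{X\in\F}\chi(Af(X)+BX).
\]
A function $f$ is CCZ-equivalent to a permutation if and only if there are two $n$-dimensional subspaces of $\F\times\F$, with trivial intersection, such that $\widehat f$ vanishes at all their nonzero elements \cite{BDMW,CP}. We put
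\[
\NB_f=\{A\in\F^*\ :\ \widehat f(A,B)=0\text{ for some }B\in\F\}.
\]
We say that a subspace $U$ {\em lies in} $\NB_f$, or in $\Cu$, if all nonzero elements of $U$ do.

We call $f$ {\em plateaued} if, for each $A\ne0$, the nonzero values of $|\widehat f(A,\cdot)|$ are all equal. By Parseval's identity the common value is $2^{m+j}$ for some $j\ge0$. The component is {\em bent} if $j=0$, and $A\in\NB_f$ if and only if $j>0$.

Quadratic functions are plateaued. Indeed, let $f$ be quadratic with $f(0)=0$, and let $R_A$ be the {\em radical} of the bilinear form $\tr^n_1(A(f(X+Y)+f(X)+f(Y)))$. The component is linear on $R_A$, and
\begin{equation}\label{eq_rad}
\widehat f(A,B)^2=q^2\sum_{X\in R_A}\chi(Af(X)+BX).
\end{equation}
In particular $A\in\NB_f$ if and only if $R_A\ne\{0\}$.

We use three standard facts, for which we refer to \cite{CarBook}. A function of algebraic degree less than $t$ sums to zero over a $t$-dimensional space. A nonzero Boolean function of degree at most $d$ on a $t$-dimensional space has weight at least $2^{t-d}$. If $X^d$ is APN on $\F$, then $\Gcd{d}{q^2-1}=3$.

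\subsection{An introductory lemma}

The next lemma collects known facts. Part (i) is a form of the criterion used in \cite{GL,GP,Bel}, and the last assertion of Part (ii) gives the result of \cite{BIK} quoted above. We include the short proofs.

\begin{lemma}\label{lem_intro}
Let $f:\F\to\F$.
\begin{enumerate}[(i)]
\item If $f$ is CCZ-equivalent to a permutation, then there are subspaces $U,T\subseteq\F$ of the same dimension $t\ge m$ and a linear map $\ell:U\to\F$ such that
\[
\widehat f(A,B)=0\quad\text{for all }A\in U\setminus\{0\}\text{ and }B\in\ell(A)+T^\perp.
\]
In particular $U$ lies in $\NB_f$.

\item Let $f$ be plateaued and APN with $f(0)=0$. Suppose that $f\circ\Omega=f$ for a linear map $\Omega$ with $\Omega^2+\Omega+1=0$. Then $\#\NB_f=(q^2-1)/3$. If $m$ is even, no $m$-dimensional subspace lies in $\NB_f$.

\item If $f(X)=X^d$ is plateaued and APN, then $\NB_f=\Cu$.

\item Let $m$ be odd, $\Gcd{k}{n}=1$ and $f(X)=X^{\sigma+1}$. Let $A,a\in\K^*$ satisfy $Aa^{\sigma+1}=1$. Then $\widehat f(A,B)\ne0$ for all $B\in(a\f4)^\perp$.
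\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}[(i)]
\item The two subspaces of Walsh zeroes span $\F\times\F$, so their projections to the first coordinate span $\F$. Hence one of them, say $Z$, has a projection $U$ of dimension $t\ge m$. The subspace $\{B:(0,B)\in Z\}$ has dimension $n-t$, and we write it as $T^\perp$. Finally choose a linear $\ell$ with $(A,\ell(A))\in Z$ for all $A\in U$.

\item For $Y\ne0$, the equation $f(X+Y)=f(X)$ has the solutions $\Omega Y$ and $\Omega^2Y$, and no others since $f$ is APN. So the fibres of $f$ are $\{0\}$ and the orbits of size three of $\Omega$. By orthogonality of characters,
\[
\sum_{A\ne0}\widehat f(A,0)=0,\qquad \sum_{A\ne0}\widehat f(A,0)^2=2q^2(q^2-1).
\]
Also $\widehat f(A,0)\equiv1\pmod3$. Since $f$ is plateaued, $\widehat f(A,0)=(-2)^my_A$, where $y_A\in\{1,-2,4,-8,\dots\}$, and $A\in\NB_f$ if and only if $y_A\ne1$. The two identities give $\sum_{A\ne0}(y_A-1)(y_A+2)=0$. No term is negative, so $y_A\in\{1,-2\}$. Now $\sum_{A\ne0} y_A=0$ gives $\#\NB_f=(q^2-1)/3$.

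If $m$ is even and an $m$-dimensional subspace $U$ lies in $\NB_f$, then
\[
q\cdot\#f^{-1}(U^\perp)=\sum_{A\in U}\widehat f(A,0)=q^2-2q(q-1)<0,
\]
which is impossible.

\item Since $\Gcd{d}{q^2-1}=3$, Part (ii) applies with $\Omega X=\omega X$. The set $\NB_f$ is invariant under multiplication by $d$th powers, that is, by cubes. So it is a single coset of $\Cu$. It is also invariant under squaring, and therefore equals $\Cu$.

\item The radical $R_A$ is given by $A^\sigma X^{\sigma^2}=AX$. For $X\ne0$ this says $(AX^{\sigma+1})^{\sigma-1}=1$, that is, $AX^{\sigma+1}=1$. Thus $R_A=a\f4$. The component vanishes on $R_A$ because $\tr^n_1(1)=0$, and the claim follows from \eqref{eq_rad}.\qedhere
\end{enumerate}
\end{proof}

\subsection{A technical lemma}

Let $U\subseteq\F$ be a subspace of dimension $t\ge1$. The linear maps $U\to\F$ form a vector space of dimension $t$ over $\F$, which contains the maps
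\[
\phi_j:U\to\F,\qquad X\mapsto X^{2^j}.
\]
When $U$ lies in $\Cu$, the following lemma restricts which sets of these maps can be bases. It will be used twice in the proof of Theorem~\ref{thm_cubes}.

\begin{lemma}\label{lem_tech}
Suppose that $U$ lies in $\Cu$.
\begin{enumerate}[(i)]
\item We have $t\le m$.
\item Let $r\ge1$ and
\[
0\le j_1<i_1<j_2<i_2<\dots<j_r<i_r\le2t-1,
\]
where each $j_\nu$ is even and each $i_\nu$ is odd. Let $J$ be obtained from $\{1,3,\dots,2t-1\}$ by replacing each $i_\nu$ with $j_\nu$. If the maps $\phi_j$, $j\in J$, are linearly independent over $\F$, then
\[
\sum_{\nu=1}^r(i_\nu-j_\nu)\le m.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For an integer $e$, let $p(e)=\sum_{X\in U\setminus\{0\}}X^e$. Extended by $0$ at $0$, the function $X^e$ is a product of $\wt(e)$ linear maps. Hence
\begin{equation}\label{eq_wt}
p(e)\ne0\quad\Longrightarrow\quad\wt(e)\ge t.
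\end{equation}
Let $E=2+2^3+\dots+2^{n-1}=2(2^n-1)/3$. Every cube $X\ne0$ satisfies $X^E=1$, so $p(e-E)=p(e)$ for all $e$.

\begin{enumerate}[(i)]
\item We have $p(E)=2^t-1=1$ in $\F$, and $\wt(E)=m$. Apply \eqref{eq_wt}.

\item Let $e=\sum_{j\in J}2^j$, and let $X_1,\dots,X_t$ be a basis of $U$. Then
\[
p(e)=\sum_{c\in\f2^t}\ \prod_{j\in J}\Big(\sum_{i=1}^tc_iX_i^{2^j}\Big).
\]
When we expand the product, only the terms involving all of $c_1,\dots,c_t$ survive the summation. Thus $p(e)$ is the permanent of the $t\times t$ matrix $(X_i^{2^j})$, which in characteristic $2$ is its determinant. By assumption it is nonzero. So $p(e-E)\ne0$, and $\wt(e-E)\ge t$ by \eqref{eq_wt}.

On the other hand,
\[
E-e=\sum_{\nu=1}^r\big(2^{i_\nu}-2^{j_\nu}\big)+\sum_{\substack{2t<i<n\\ i\text{ odd}}}2^i.
\]
The summands have disjoint binary expansions, so $E-e$ has weight
\[
w=\sum_{\nu=1}^r(i_\nu-j_\nu)+m-t.
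\]
As $0<E-e<2^n-1$, we have $\wt(e-E)=n-w$. The inequality $n-w\ge t$ is the claim.\qedhere
\end{enumerate}
\end{proof}

\section{Switchings of the Gold family}\label{sec_gold}

We first determine the large subspaces of cubes. We then prove Theorem~\ref{thm_main} and apply it to the families of Budaghyan, Carlet and Leander.

\subsection{Subspaces of cubes}

\begin{theorem}\label{thm_cubes}
Let $U$ be a subspace of dimension $t>(n+1)/3$ which lies in $\Cu$. Then $m$ is odd and $U\subseteq\lambda\K$ for some $\lambda\in\Cu$.
\end{theorem}

\begin{proof}
Both $U\cap\omega U$ and $V=U+\omega U$ are vector spaces over $\f4$. Let $\#(U\cap\omega U)=4^u$. Then $2u\le t$ and $\#V=4^{t-u}$.

Consider a linearized polynomial $Q(X)=\sum_j\alpha_jX^{2^j}$. If only even $j$ occur, then $Q(\omega X)=\omega Q(X)$. If only odd $j$ occur, then $Q(\omega X)=\omega^2Q(X)$. In both cases, if $Q$ vanishes on $U$ then it vanishes on $V$. This gives the following principle.
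\begin{itemize}
\item[$(*)$] If $Q$ vanishes on $U$ and involves only the indices $j,j+2,\dots,j+2(t-u-1)$ for some $j$, then $Q$ is the zero polynomial.
\end{itemize}
Indeed, $Q$ is then the $2^j$th power of a polynomial of degree at most $4^{t-u-1}$ with $4^{t-u}$ roots.

\medskip
{\em Step 1: $u=0$.} Suppose that $u\ge1$, and let
\[
J=\{0,2,\dots,2u-2\}\cup\{2u-1,2u+1,\dots,2t-3\}.
\]
We claim that the $\phi_j$, $j\in J$, are independent. Write a relation among them as $P+Q=0$ on $U$, where $P$ collects the even indices and $Q$ the odd ones. For $X\in U\cap\omega U$ we may evaluate at both $X$ and $\omega X$, and get
\[
P(X)+Q(X)=0=\omega P(X)+\omega^2Q(X).
\]
So $P(X)=0$. Thus $P$ has $4^u$ roots and degree at most $4^{u-1}$, and $P=0$. Then $Q=0$ by $(*)$, which proves the claim.

The set $J$ has the form required in Lemma~\ref{lem_tech}~(ii), with the pairs $(j_\nu,i_\nu)=(2\nu-2,2\nu-1)$ for $1\le\nu<u$ and $(j_u,i_u)=(2u-2,2t-1)$. Hence
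\[
m\ge(u-1)+(2t-2u+1)=2t-u\ge\tfrac32t,
\]
contrary to the assumption on $t$. So $u=0$.

\medskip
{\em Step 2: a short relation on $U$.} By $(*)$, the maps $\phi_1,\phi_3,\dots,\phi_{2t-1}$ are independent, so they form a basis. Expanding $\phi_0$ in this basis, we get
\begin{equation}\label{eq_rel}
X=M(X):=\sum_{\substack{e\le i\le d\\ i\text{ odd}}}\alpha_iX^{2^i}\qquad\text{for all }X\in U,
\end{equation}
where $e,d$ are odd, $1\le e\le d\le2t-1$ and $\alpha_e\alpha_d\ne0$. The polynomial $M(X)+X$ has degree $2^d$ and at least $2^t$ roots, so $d\ge t$.

Let $j^*=2t-1-d$, which is even. For even $j$ with $0\le j\le j^*$, the $2^j$th power of \eqref{eq_rel} gives the expansion of $\phi_j$ in the same basis:
\begin{equation}\label{eq_shift}
\phi_j=\alpha_e^{2^j}\phi_{j+e}+\dots+\alpha_d^{2^j}\phi_{j+d}.
\end{equation}
Let $r=\lfloor j^*/(e+1)\rfloor$, and define $r+1$ pairs by
\[
j_\nu=(\nu-1)(e+1),\quad i_\nu=j_\nu+e\quad(1\le\nu\le r),\qquad j_{r+1}=j^*,\quad i_{r+1}=j^*+d.
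\]
These interlace as in Lemma~\ref{lem_tech}~(ii). By \eqref{eq_shift}, the coefficient of $\phi_{i_\mu}$ in $\phi_{j_\nu}$ is zero for $\mu<\nu$ and nonzero for $\mu=\nu$. The matrix of these coefficients is thus invertible, and replacing each $\phi_{i_\nu}$ with $\phi_{j_\nu}$ gives another basis. The lemma yields
\begin{equation}\label{eq_red}
re+d\le m.
\end{equation}

Since $j^*$ and $e+1$ are both even, $j^*\le r(e+1)+e-1$. Suppose that $r\ge1$. Then
\[
j^*\le 2re-(r-1)(e-1)\le2re,
\]
and \eqref{eq_red} gives $n\ge j^*+2d=2t-1+d\ge3t-1$, contrary to the assumption. Therefore $r=0$. This means that $j^*\le e-1$, and \eqref{eq_red} reads $d\le m$. Hence $e\ge2t-d\ge2t-m$, and
\begin{equation}\label{eq_short}
m-e\le2(m-t)<t.
\end{equation}

\medskip
{\em Step 3: the relation has one term.} By \eqref{eq_rel}, the polynomial
\[
M(M(X))+X^{2^n}
\]
vanishes on $U$. Since $d\le m$, it involves only the indices $2e,2e+2,\dots,2m$. By \eqref{eq_short} and $(*)$ it is the zero polynomial. The lowest term of $M(M(X))$ is $\alpha_e^{2^e+1}X^{2^{2e}}\ne0$, so $2e=n$. Thus $e=d=m$, and $m$ is odd. Now \eqref{eq_rel} says that $X^{q-1}$ is constant on $U\setminus\{0\}$. So $U\subseteq\lambda\K$ for any nonzero $\lambda\in U$.
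\end{proof}

\begin{remark}
The bound is sharp when $6\mid n$. In that case the subfield $\f{2^{n/3}}$ lies in $\Cu$. It contains $1$ and $\omega$, so for odd $m$ it is not contained in any $\lambda\K$.
\end{remark}

\subsection{Proof of inequivalence to permutations}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $f_0=f+G$ be the monomial, and let $S$ be an $s$-dimensional subspace containing the values of $G$. In both cases of the theorem $n>6s+2$.

Suppose that $f$ is CCZ-equivalent to a permutation, and take $U,T,\ell$ and $t\ge m$ as in Lemma~\ref{lem_intro}~(i). Let $U_0=U\cap S^\perp$. Its dimension $t_0$ satisfies
\begin{equation}\label{eq_t0}
t_0\ge t-s\ge m-s>\frac{n+1}{3}.
\end{equation}
For $A\in S^\perp$ the functions $f$ and $f_0$ have the same component. Hence
\begin{equation}\label{eq_zero}
\widehat{f_0}(A,B)=0\quad\text{for all }A\in U_0\setminus\{0\}\text{ and }B\in\ell(A)+T^\perp.
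\end{equation}
By Lemma~\ref{lem_intro}~(iii), $U_0$ lies in $\Cu$. By Theorem~\ref{thm_cubes}, $m$ is odd and $U_0\subseteq\lambda\K$ with $\lambda\in\Cu$. This finishes the proof when $4\mid n$.

From now on $m$ is odd and $f_0(X)=X^{\sigma+1}$. The assumption $n\ge8s+4$ becomes
\begin{equation}\label{eq_m}
m\ge4s+3.
\end{equation}
Write $\lambda=\mu^{\sigma+1}$. The function $\lambda f(X/\mu)=X^{\sigma+1}+\lambda G(X/\mu)$ satisfies the same hypotheses as $f$, and its Walsh transform at $(A,B)$ is $\widehat f(\lambda A,\mu B)$. After this replacement we may assume that $U_0\subseteq\K$.

Let $h=\sigma+\sigma^3+\dots+\sigma^{m-2}$. Since $\Gcd{k}{m}=1$, we have
\[
h(\sigma+1)=\sigma+\sigma^2+\dots+\sigma^{m-1}\equiv-1\pmod{q-1}.
\]
Thus $A\mapsto A^h$ is a permutation of $\K$ of algebraic degree at most $(m-1)/2$, and $a=A^h$ satisfies $Aa^{\sigma+1}=1$ for $A\in\K^*$.

Let $A\in U_0\setminus\{0\}$. By \eqref{eq_zero} and Lemma~\ref{lem_intro}~(iv), the coset $\ell(A)+T^\perp$ does not meet $(A^h\f4)^\perp$. In other words,
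\[
\ell(A)\notin T^\perp+(A^h\f4)^\perp=(T\cap A^h\f4)^\perp.
\]
Writing $\f4^*=\{\epsilon_1,\epsilon_2,\epsilon_3\}$, we conclude that $U_0\setminus\{0\}$ is the union of the three sets
\[
W_i=\{A\in U_0\ :\ \epsilon_iA^h\in T\ \text{ and }\ \tr^n_1(\epsilon_i\ell(A)A^h)=1\},\qquad i=1,2,3.
\]

We show next that one of these sets is almost all of $U_0$. Let $t_i$ be the dimension of $T\cap\epsilon_i\K$, numbered so that $t_1\ge t_2\ge t_3$. Then $\#W_i\le2^{t_i}-1$. Since $m$ is odd, $\omega\notin\K$, and the subspaces $\epsilon_i\K$ intersect pairwise trivially. Hence
\begin{equation}\label{eq_t12}
t_1+t_2\le t\le t_0+s.
\end{equation}
Suppose that $t_1<t_0$. Then
\[
2^{t_0}-1\le(2^{t_0-1}-1)+2(2^{t_2}-1),
\]
which forces $t_1=t_2=t_0-1$. By \eqref{eq_t12} we get $t_0\le s+2$. But $t_0\ge3s+3$ by \eqref{eq_t0} and \eqref{eq_m}. Therefore $t_1\ge t_0$, and \eqref{eq_t12} gives $t_3\le t_2\le s$.

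Finally consider the Boolean function
\[
g:U_0\to\f2,\qquad g(A)=1+\tr^n_1(\epsilon_1\ell(A)A^h).
\]
It vanishes on $W_1$, so its weight is at most
\[
1+\#W_2+\#W_3\le2^{s+1}-1.
\]
On the other hand, $g(0)=1$ and $g$ has algebraic degree at most $(m+1)/2$. By \eqref{eq_t0} and \eqref{eq_m}, its weight is at least
\[
2^{t_0-(m+1)/2}\ge2^{(m-1)/2-s}\ge2^{s+1}.
\]
This contradiction proves the theorem.
\end{proof}

\begin{remark}
The Kasami APN monomials are plateaued in every even dimension \cite{Yos}. So the second statement of Theorem~\ref{thm_main} also extends the result of \cite{GL} on the Kasami family to its switchings.
\end{remark}

\subsection{The Budaghyan--Carlet--Leander families}

\begin{corollary}\label{cor_bcl}
Let $A\in\F^*$.
\begin{enumerate}[(i)]
\item For every even $n\ge4$, the APN function $X^3+A^{-1}\tr^n_1(A^3X^9)$ is not CCZ-equivalent to a permutation.
\item For $6\mid n$ and $n\ge24$, the same holds for the APN functions
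\[
X^3+A^{-1}\tr^n_3(A^3X^9+A^6X^{18})\quad\text{and}\quad X^3+A^{-1}\tr^n_3(A^6X^{18}+A^{12}X^{36})
\]
of \cite{BCL2}.
\end{enumerate}
\end{corollary}

\begin{proof}
\begin{enumerate}[(i)]
\item For $n\ge12$ this is Theorem~\ref{thm_main} with $s=1$. The cases $n=4,8$ follow from Lemma~\ref{lem_intro}~(i) and (ii) with $\Omega X=\omega X$. The cases $n=6,10$ were settled by computer in \cite{GP,Bel}.
\item In both functions the added term takes values in $A^{-1}\{y+y^2:y\in\f8\}$, which has dimension $s=2$.\qedhere
\end{enumerate}
\end{proof}

\section{Hexanomial and bivariate APNs}\label{sec_hex}

In this section $m\ge2$. Carlet's bivariate family \cite{CarBV} consists, up to linear equivalence, of the APN functions on $\K^2$ of the form
\begin{equation}\label{eq_biv}
f(x,y)=(xy,\ h(x,y)),\qquad h(x,y)=\alpha x^{\sigma+1}+\beta x^\sigma y+\gamma xy^\sigma+\delta y^{\sigma+1}.
\end{equation}
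On a line $\{zv:z\in\K\}$, the first coordinate is additive in $z$ and the second is $h(v)z^{\sigma+1}$. So if $f$ is APN, then $\Gcd{k}{m}=1$ and $h(v)\ne0$ for all $v\ne0$.

The Budaghyan--Carlet hexanomials \cite{BC}, whose admissible coefficients $C$ were determined in \cite{Gol}, can be written as
\[
g_{C,k}(X)=\Tr(X^{\sigma+1}+CX^{\sigma q+1})+X^{q+1}+AX^{\sigma(q+1)},\qquad A\in\F\setminus\K.
\]
Using the basis $1,A$ of $\F$ over $\K$, we see that $g_{C,k}$ is linearly equivalent to
\[
\big(X^{q+1},\ \Tr(X^{\sigma+1}+CX^{\sigma q+1})\big).
\]
Put $X=x\theta+y$, where $\Tr(\theta)=1$. Then $X^{q+1}=xy+\theta^{q+1}x^2+y^2$, so after removing additive terms we obtain the form \eqref{eq_biv}.

The same applies to the families B.3 and B.7 of \cite{Gol}. After multiplication by a constant, each of their members is the sum of $\Tr(\lambda X^{\sigma+1})$ or its $\sigma$th power, a $\K$-valued additive function of $X^{q+1}$, and a term $BX^{q+1}$ with $B\notin\K$.

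Cohen and Ganley \cite{CG} proved that a commutative semifield of even order which has dimension at most two over its middle nucleus is a field. We need their theorem in the following form.

\begin{proposition}[\cite{CG}]\label{prop_cg}
Let $g_0,g_1:\K\to\K$ be additive, and suppose that
\[
uz^2+g_1(u)z+g_0(u)\ne0\qquad\text{for all }u\in\K^*,\ z\in\K.
\]
Then $g_i(u)=g_i(1)u$ for $i=0,1$ and all $u\in\K$.
\end{proposition}

To pass from one form to the other, note that under this hypothesis the product
\[
(x,y)\circ(x',y')=\big(xy'+x'y+g_1(xx'),\ yy'+g_0(xx')\big)
\]
makes $\K^2$ a commutative semifield whose middle nucleus contains $\{0\}\times\K$. It is therefore associative, and associativity for the triple $(0,u),(1,0),(1,0)$ is the conclusion.

\begin{theorem}\label{thm_hex}
Let $m\ge2$ and let $f$ be an APN function of the form \eqref{eq_biv}. Then no $m$-dimensional subspace lies in $\NB_f$. Hence $f$ is not CCZ-equivalent to a permutation. In particular, no APN hexanomial $g_{C,k}$ and no member of the families B.3, B.7 and B.11 is CCZ-equivalent to a permutation.
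\end{theorem}

\begin{proof}
For $v,w\in\K^2$ write $v\wedge w=v_1w_2+v_2w_1$. Then $h(v)=v\wedge\Phi v$, where
\[
\Phi(x,y)=(\beta x^\sigma+\delta y^\sigma,\ \alpha x^\sigma+\gamma y^\sigma).
\]
Since $h$ has no nontrivial zero,
\begin{equation}\label{eq_eig}
\Phi v\notin\K v\qquad\text{for all }v\ne0.
\end{equation}
In particular the semilinear map $\Phi$ is bijective, and $\Phi v\wedge\Phi w=D(v\wedge w)^\sigma$ with $D=\alpha\delta+\beta\gamma\ne0$.

We index the components $\tr^m_1(cxy+dh(x,y))$ by the pairs $(c,d)$. The bilinear form of such a component is
\[
\tr^m_1\big(cv\wedge w+d\,\Phi v\wedge w+dv\wedge\Phi w\big).
\]
Since $dv\wedge\Phi w=(\Phi^{-1}(Ddv)\wedge w)^\sigma$, its radical is the set of solutions of
\begin{equation}\label{eq_radhex}
cv+d\,\Phi v+\Phi^{-1}(Ddv)=0.
\end{equation}

Let $(c,d)\in\NB_f$ and let $v\ne0$ satisfy \eqref{eq_radhex}. Then $d\ne0$. The vector $w=d\,\Phi v$ is independent of $v$ over $\K$, and applying $\Phi$ to \eqref{eq_radhex} gives $\Phi w=Ddv+c^\sigma w/d$. Hence, for every $y\in\K$,
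\[
\Phi\big(w+(c+y)v\big)=\frac{y^\sigma}{d}\,w+Ddv.
\]
By \eqref{eq_eig}, the right hand side is not a multiple of $w+(c+y)v$. That is, $(c+y)y^\sigma\ne Dd^2$. Substituting $y=(dz)^{1/\sigma}$, we obtain
\begin{equation}\label{eq_cd}
c+(dz)^{1/\sigma}+\frac{Dd}{z}\ne0\qquad\text{for all }(c,d)\in\NB_f\text{ and }z\in\K^*.
\end{equation}

Now suppose that an $m$-dimensional subspace $U$ lies in $\NB_f$. Every nonzero element of $U$ has $d\ne0$, so $U=\{(L(d),d):d\in\K\}$ for a linear map $L$. By \eqref{eq_cd}, for each $z\in\K^*$ the linear map
\[
d\mapsto L(d)+(dz)^{1/\sigma}+Dd/z
\]
is bijective. Then so is its adjoint with respect to the trace form,
\[
x\mapsto L^*(x)+zx^\sigma+Dx/z.
\]
Multiplying by $z$ and putting $u=x^\sigma$, we get
\[
uz^2+L^*(u^{1/\sigma})z+Du^{1/\sigma}\ne0\qquad\text{for all }u,z\in\K^*.
\]
This also holds for $z=0$. By Proposition~\ref{prop_cg}, $u^{1/\sigma}=u$ for all $u\in\K$. This is false, since $m\ge2$ and $\Gcd{k}{m}=1$.

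So no such $U$ exists, and Lemma~\ref{lem_intro}~(i) completes the proof.
\end{proof}

\section{The families containing the Kim function}\label{sec_kim}

In this section $n=3l$ with $l$ even, $r=2^l$, $\LL=\f r$ and $\Gcd{k}{n}=1$. We view $\F$ as a three-dimensional space over $\LL$, as in the trivariate approach of G\"olo\u{g}lu and K\"olsch \cite{GK}. Put
\[
X\times Y=X^rY^{r^2}+X^{r^2}Y^r,\qquad [X,Y,Z]=\tr^n_l\big(X(Y\times Z)\big).
\]
Then $[\cdot,\cdot,\cdot]$ is a nonzero alternating $\LL$-trilinear form, that is, a determinant. Let $\Phi$ be an additive bijection of $\F$ with $\Phi(\lambda X)=\lambda^\sigma\Phi X$ for $\lambda\in\LL$. For $b,c\in\LL$ with $bc\ne1$, define
\[
f_{b,c}(X)=X\times\Phi X+bX^{r+r^2}+c(\Phi X)^{r+r^2}.
\]

These functions include the families of Bracken {\em et al.} \cite{B3,B4}. Indeed, if $\Phi X=(CX^\sigma)^r$, then
\[
f_{b,c}(X)^r=C^rX^{r^2+\sigma r}+CX^{\sigma+1}+bX^{r^2+1}+cC^{r+1}X^{\sigma r+\sigma},
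\]
which gives B.6, and B.5 when $c=0$. If $\Phi X=(X/C^r)^{\sigma r}$, then
\[
f_{0,c}(C^rX)^r=CX^{r^2+\sigma r}+C^rX^{\sigma+1}+cX^{\sigma r+\sigma},
\]
which gives B.4. In each case $f_{0,0}$ corresponds to a member of the same family, so it is APN.

\begin{theorem}\label{thm_kim}
Suppose that $f_{0,0}$ is APN. Then $\NB_{f_{b,c}}\subseteq\lambda\NB_{f_{0,0}}$ for some $\lambda\in\LL^*$. If $4\mid n$, then $f_{b,c}$ is not CCZ-equivalent to a permutation.
\end{theorem}

\begin{proof}
The map $\Phi$ leaves no $\LL$-line or $\LL$-plane invariant. Otherwise $f_{0,0}$ would vanish on a line, or map a plane into a line, and for $l\ge2$ an APN function can do neither. Hence
\[
\Delta(A):=[\Phi^{-1}A,A,\Phi A]\ne0\qquad\text{for all }A\ne0.
\]
Define $D\in\LL^*$ by $[\Phi X,\Phi Y,\Phi Z]=D[X,Y,Z]^\sigma$, and let $\kappa=1+bc$.

Let $A\in\NB_{f_{b,c}}$ and let $X\ne0$ be in the radical of this component. Put $P=\Phi X+bX$ and $Q=X+c\,\Phi X$, so that
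\begin{equation}\label{eq_PQ}
\kappa X=Q+cP,\qquad\kappa\,\Phi X=P+bQ.
\end{equation}
The radical condition reads $\tr^l_1([A,P,Y]+[A,Q,\Phi Y])=0$ for all $Y\in\F$. We raise the first term to the power $\sigma$, which does not change its trace, and put $Z=\Phi Y$. An $\LL$-linear form whose trace vanishes identically is zero, so
\[
[\Phi A,\Phi P,Z]=D[A,Q,Z]\qquad\text{for all }Z\in\F.
\]
Taking $Z=\Phi A$ shows that $Q\in\mu\Phi A+\LL A$ for some $\mu\in\LL$. The identity then becomes $[\Phi A,\Phi P+D\mu A,Z]=0$ for all $Z$. Therefore
\[
P\in\nu\Phi^{-1}A+\LL A,\qquad\text{where }\nu^\sigma=D\mu.
\]
If $\mu=0$, then $X,\Phi X\in\LL A$ by \eqref{eq_PQ}, which gives an invariant line. So $\mu\nu\ne0$.

We compute $[\Phi X,A,\Phi A]$ from the second equation of \eqref{eq_PQ}, and also by applying $\Phi$ to the first. This gives
\[
\frac{\nu\Delta(A)}{\kappa}=[\Phi X,A,\Phi A]=\frac{\mu^\sigma D\Delta(A)^\sigma}{\kappa^\sigma}.
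\]
After multiplication by $\mu$, this says that the nonzero element $z=\mu\nu\Delta(A)/\kappa$ satisfies $z=z^\sigma$. So $z=1$, and $\Delta(A)=\kappa D/\nu^{\sigma+1}$. Since $k$ is odd, $3\mid\sigma+1$. We have shown that
\[
\NB_{f_{b,c}}\subseteq\mathcal D_{\kappa D},\qquad\text{where}\quad\mathcal D_\gamma=\{A\in\F^*\ :\ \Delta(A)/\gamma\text{ is a cube in }\LL\}.
\]

For $\lambda\in\LL^*$ we have $\Delta(\lambda A)=\lambda^{1/\sigma}\lambda^{1+\sigma}\Delta(A)$, and the factor on the right is $\lambda^2$ times a cube. So multiplication by a non-cube of $\LL$ permutes the three sets $\mathcal D_\gamma$ cyclically, and each has $(q^2-1)/3$ elements. Since $\omega\in\LL$, we have $f_{0,0}(\omega X)=f_{0,0}(X)$. By Lemma~\ref{lem_intro}~(ii), the inclusion $\NB_{f_{0,0}}\subseteq\mathcal D_D$ is therefore an equality. This proves the first claim.

If $4\mid n$, no $m$-dimensional subspace lies in $\NB_{f_{0,0}}$, again by Lemma~\ref{lem_intro}~(ii). Hence none lies in $\NB_{f_{b,c}}$, and Lemma~\ref{lem_intro}~(i) gives the second claim.
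\end{proof}

\section{Conclusion and open problems}

We have shown that an APN permutation in even dimension cannot be reached from a Gold monomial by at most $(n-4)/8$ switchings and a CCZ-transformation, and that none is equivalent to a Budaghyan--Carlet hexanomial. Both results include the dimensions $n\equiv2\pmod4$.

Among the multinomial families listed in \cite{Gol}, the case we could not decide is the one in which the Kim function occurs. The proof of Theorem~\ref{thm_kim} places the non-bent components in a single cubic class of $\Delta$. An analogue of Theorem~\ref{thm_cubes} for $\Delta$ would thus be a first step.

\begin{problem}
Let $n\equiv6\pmod{12}$ and $n>6$. Show that no member of B.1, B.4, B.5 or B.6 is CCZ-equivalent to a permutation.
\end{problem}

Several families have been found since \cite{Gol}. Taniguchi's family \cite{Tan} also has first coordinate $xy$, but its second coordinate is not of the form in \eqref{eq_biv}, and our reduction to Proposition~\ref{prop_cg} does not apply.

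\begin{problem}
Extend Theorem~\ref{thm_hex} to the Taniguchi functions.
\end{problem}

Theorem~\ref{thm_cubes} is sharp, but we have no reason to think that Theorem~\ref{thm_main} is.

\begin{problem}
For which constants $c$ does Theorem~\ref{thm_main} hold for all $s\le cn$ and all large even $n$?
\end{problem}

The existence of APN permutations of $\f{2^{2m}}$ for $m>3$ remains open.

\end{document}
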